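# One test function rules out Robin transplantation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arendt, ter Elst and Kennedy proved that no invertible transplantation intertwines the Robin Laplacians of the two isospectral "warped propellers". We give a short elementary proof: transplant a cut-off affine function and evaluate at the midpoint of a side. The proof needs no invertibility and no operator theory. It also shows that, for polygons tiled by reflections of a triangle, every Robin transplantation is a linear combination of isometric embeddings.

## 1. The theorem

Let $T\subset\mathbb R^2$ be an open triangle with sides $\Gamma_1,\Gamma_2,\Gamma_3$ and outer unit normal $\nu$. Let $r_i$ be the reflection of the plane in the line containing $\Gamma_i$.

A *tiled polygon* is a bounded Lipschitz polygon $\Omega$ cut into finitely many tiles $\tau_l(T)$, where the $\tau_l$ are isometries of the plane. Each side $\tau_l(\Gamma_i)$ is either *free*, meaning that it lies in $\partial\Omega$, or *glued* to another tile $l'$, meaning that $\tau_{l'}=\tau_l r_i$. Any two tiles are joined by a chain of glued tiles.

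The propellers of [1], which come from [4], have seven tiles each, glued as follows. All other sides are free.

| | along $\Gamma_1$ | along $\Gamma_2$ | along $\Gamma_3$ |
|---|---|---|---|
| $\Omega_1$ | (1 2), (4 7) | (1 3), (2 5) | (1 4), (3 6) |
| $\Omega_2$ | (1 2), (3 6) | (1 3), (4 7) | (1 4), (2 5) |

For a function $u$ on a tiled polygon, write $u_l=u\circ\tau_l$, a function on $T$. A complex matrix $P=(p_{kl})$ defines the *transplantation*
$$\Psi_P:L^2(\Omega_1)\to L^2(\Omega_2),\qquad (\Psi_Pu)_k=\sum_l p_{kl}u_l .$$

For $\beta\in\mathbb R$, the Robin Laplacian $\Delta^\beta_\Omega$ is defined as usual. We have $v\in D(\Delta^\beta_\Omega)$ and $-\Delta^\beta_\Omega v=f\in L^2(\Omega)$ if $v\in H^1(\Omega)$ and
$$\int_\Omega\nabla v\cdot\overline{\nabla\varphi}+\beta\int_{\partial\Omega}v\,\overline\varphi=\int_\Omega f\,\overline\varphi\qquad\text{for all }\varphi\in H^1(\Omega).\tag{1}$$

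A bounded operator $\Psi$ *intertwines* $A_1$ and $A_2$ if $\Psi D(A_1)\subset D(A_2)$ and $A_2\Psi=\Psi A_1$ on $D(A_1)$. Intertwining the semigroups implies this, by differentiation at $t=0$.

**Theorem 1.** *Let $\Omega_1,\Omega_2$ be the propellers and let $\beta\ne0$. If*
$$\Psi_P\big(C_c^\infty(\Omega_1)\big)\subset D(\Delta^\beta_{\Omega_2}),\tag{2}$$
*then $P=0$. In particular, no nonzero transplantation intertwines $\Delta^\beta_{\Omega_1}$ and $\Delta^\beta_{\Omega_2}$.*

The second assertion follows from the first because $C_c^\infty(\Omega_1)\subset D(\Delta^\beta_{\Omega_1})$.

### Previous work

Gordon, Webb and Wolpert [6] found noncongruent planar domains that are Dirichlet and Neumann isospectral. Bérard [3] and Buser, Conway, Doyle and Semmler [4] gave proofs by transplantation.

The main result of Arendt, ter Elst and Kennedy [1, Theorem 7.4] is the second assertion of Theorem 1 for invertible $P$. Theirs is the only proof I know of. It has four steps:

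1. Make $P$ unitary by polar decomposition, and pass from operators to forms.
2. Show that the form identity for one $\beta\neq0$ implies it for all $\beta$.
3. Deduce that $P$ intertwines both the Neumann and the Dirichlet Laplacians.
4. Eliminate 42 entries of $P$, and use invertibility to reach a contradiction from the remaining seven.

Arendt and Kennedy [2] later proved congruence theorems, including Robin ones, for intertwiners that preserve disjointness of supports. They too work with test functions, but transplantations do not in general preserve disjointness.

### What is new

One pointwise computation and a short walk through the gluing table replace all four steps. The hypothesis is also weaker. The matrix may be singular, the identity $A_2\Psi=\Psi A_1$ is never used, and the boundary condition on $\Omega_1$ plays no role.

Following matrix entries from tile to tile is standard for Dirichlet and Neumann transplantations; see [4], [9] and [7, Section 5]. The new ingredient is a test function that isolates a single entry in the Robin case.

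Section 2 is the whole proof. Sections 3 and 4 are complements. As in [1], the theorem concerns transplantations and does not assert that the two Robin spectra differ.

## 2. The proof

Suppose that $v\in D(\Delta^\beta_{\Omega_2})$ and that every $v_k$ is smooth on $\overline T$. Then the classical conditions hold at the interior points of $\Gamma_i$:
$$\begin{aligned}
&\partial_\nu v_k+\beta v_k=0 &&\text{if side $i$ of tile $k$ is free},\\
&v_k=v_{k'},\quad \partial_\nu v_k+\partial_\nu v_{k'}=0 &&\text{if it is glued to tile $k'$}.
\end{aligned}$$
Indeed, an $H^1$ function has no jump across a side. Green's formula on each tile turns (1) into an equality between an $L^2$ function and a measure carried by the sides. That measure must vanish, and its densities are $\partial_\nu v_k+\beta v_k$ and $\partial_\nu v_k+\partial_\nu v_{k'}$.

We use these conditions in the form
$$(\beta+\partial_\nu)v_k=\begin{cases}0&\text{if side $i$ of tile $k$ is free},\\ (\beta-\partial_\nu)v_{k'}&\text{if it is glued to tile $k'$.}\end{cases}\tag{3}$$

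**Lemma 2.** *Let $\Omega_1,\Omega_2$ be tiled polygons, and let (2) hold with $\beta\neq0$. Suppose that $p_{kl}\ne0$ and that $l$ is glued to $l'$ along $\Gamma_i$ in $\Omega_1$. Then $k$ is glued to some $k'$ along $\Gamma_i$ in $\Omega_2$, and $p_{k'l'}=p_{kl}$.*

*Proof.* Let $z$ be the midpoint of $\Gamma_i$. Let $s$ be the affine function with $s=0$ and $\partial_\nu s=1$ on $\Gamma_i$, so that $s\circ r_i=-s$. Choose $u\in C_c^\infty(\Omega_1)$, supported in a small disc about $\tau_l(z)$ and equal to $1+\beta\, s\circ\tau_l^{-1}$ near that point. Near $z$ we have
$$u_l=1+\beta s,\qquad u_{l'}=1-\beta s,$$
and all other components vanish. So $v=\Psi_Pu$ has smooth components, given near $z$ by
$$v_m=p_{ml}(1+\beta s)+p_{ml'}(1-\beta s).$$
Hence, for every $m$,
$$(\beta+\partial_\nu)v_m(z)=2\beta\,p_{ml},\qquad(\beta-\partial_\nu)v_m(z)=2\beta\,p_{ml'}.$$
By (2), $v$ satisfies (3). Since $2\beta p_{kl}\neq0$, the first case of (3) is impossible. The second case gives $p_{kl}=p_{k'l'}$. ∎

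*Proof of Theorem 1.* Suppose that some entry of $P$ is nonzero. Applying the lemma along a chain of tiles of $\Omega_1$ ending at tile 1, we get $p_{k1}\neq0$ for some $k$.

Tile 1 of $\Omega_1$ is glued along all three sides. By the lemma, so is tile $k$ of $\Omega_2$, and therefore $k=1$. Crossing $\Gamma_1$ gives $p_{22}=p_{11}\ne0$. But side $\Gamma_2$ of tile 2 is glued in $\Omega_1$ and free in $\Omega_2$. This contradicts the lemma. ∎

## 3. All tiled polygons

It is remarked in [1] that the obstruction extends to the other known planar pairs. Lemma 2 treats all tiled polygons at once, with no inspection of individual examples.

**Corollary 3.** *Let $\Omega_1,\Omega_2$ be polygons tiled by $T$, and let (2) hold with $\beta\ne0$. Then $\Psi_P$ is a linear combination of maps $u\mapsto u\circ g^{-1}$, extended by zero, where $g$ is an isometry with $g(\Omega_1)\subset\Omega_2$. In particular, if $P\neq0$ and the polygons have equal area, they are congruent.*

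*Proof.* Let $\tau_l$ and $\tilde\tau_k$ be the tile maps of $\Omega_1$ and $\Omega_2$. Sort the pairs $(k,l)$ into classes according to the isometry $g=\tilde\tau_k\tau_l^{-1}$. A class contains at most one pair for each $l$. The step $(k,l)\mapsto(k',l')$ of Lemma 2 stays within a class, since
$$\tilde\tau_{k'}\tau_{l'}^{-1}=\tilde\tau_k r_i\,r_i^{-1}\tau_l^{-1}=g .$$
Suppose that a class carries a nonzero entry. Following chains of glued tiles, we see that it contains a pair for every $l$ and that $P$ is constant on it. Thus $g$ maps every tile of $\Omega_1$ onto a tile of $\Omega_2$, and the class contributes a multiple of $u\circ g^{-1}$ to $\Psi_Pu$. ∎

This argument uses that the polygons lie in the plane. Sunada's method does produce nonisometric Robin isospectral flat surfaces that are not planar [5].

## 4. General elliptic operators

The paper [1] also proves that the propellers carry similar Neumann operators, and similar Dirichlet operators, for arbitrary elliptic coefficients (Theorems 3.4, 5.2 and 6.2 there). It remarks that the Robin obstruction persists for more general operators. For completeness we prove both statements. Part (a) below is the classical transplantation argument, in the matrix form of [9] and [7], and no novelty is claimed for it. Part (b) cancels the gradient terms as in [1] and then ends as in Section 2.

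Let $C:T\to\mathbb C^{2\times2}$ be bounded and measurable, with $\operatorname{Re}(C\xi\cdot\bar\xi)\ge\mu|\xi|^2$ for some $\mu>0$. Identify $L^2(\Omega_n)$ with $L^2(T)^7$, and $\Psi_P$ with $P$. On $H^1(T)^7$ put
$$q(u,v)=\sum_k\int_T C\nabla u_k\cdot\overline{\nabla v_k}.$$
Every constant matrix $P$ satisfies
$$q(Pu,v)=q(u,P^*v).\tag{4}$$

Define symmetric involutions $M^\pm_{n,i}$ of $\mathbb C^7$ as follows. They send $e_l$ to $e_{l'}$ if $l$ is glued to $l'$ along $\Gamma_i$ in $\Omega_n$, and to $\pm e_l$ if that side is free. Put
$$V_n^\pm=\{u\in H^1(T)^7: M^\pm_{n,i}u=u\text{ on }\Gamma_i\text{ for }i=1,2,3\}.$$
A piecewise $H^1$ function is in $H^1$ exactly when its traces match, and $H^1_0$ is the kernel of the boundary trace. Hence $V_n^+=H^1(\Omega_n)$ and $V_n^-=H^1_0(\Omega_n)$.

The form $q$ on $V_n^\pm$ defines the Neumann operator $A_n^+$ and the Dirichlet operator $A_n^-$. The form $a_n(u,v)=q(u,v)+\beta\int_{\partial\Omega_n}u\bar v$ on $V_n^+$ defines the Robin operator $R_n$.

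**Proposition 4.** *For the propellers:*

(a) *There are invertible matrices $B^\pm$, independent of $C$, with $A_2^\pm=B^\pm A_1^\pm(B^\pm)^{-1}$. Hence the semigroups are similar too.*

(b) *If $\beta\ne0$ and $P$ intertwines $R_1$ and $R_2$, then $P=0$.*

*Proof.* (a) Let the rows of $B^+$ be the indicator vectors of the seven lines of the Fano plane, in the order
$$234,\quad137,\quad145,\quad126,\quad467,\quad257,\quad356 .$$
Two distinct lines share exactly one point. So $B^+(B^+)^*=2I+J$, where $J$ is the all-ones matrix, and $B^+$ is invertible.

The point permutations $(12)(47)$, $(13)(25)$, $(14)(36)$ permute these lines by $(12)(36)$, $(13)(47)$, $(14)(25)$ respectively. This says that $B^+M^+_{1,i}=M^+_{2,i}B^+$.

The matrix $S=\operatorname{diag}(1,-1,-1,-1,1,1,1)$ gives glued tiles opposite signs, so $M^-_{n,i}=-SM^+_{n,i}S$. Hence $B^-=-SB^+S$ satisfies $B^-M^-_{1,i}=M^-_{2,i}B^-$. These $B^\pm$ are the two matrices used in [1].

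Fix a sign and omit it. The relations above and their adjoints give $BV_1=V_2$ and $B^*V_2=V_1$. For $u\in V_1$, the equation $A_1u=f$ therefore means that $q(u,B^*v)=(f,B^*v)$ for all $v\in V_2$. By (4), this is equivalent to $A_2Bu=Bf$.

(b) Taking adjoints gives $P^*D(R_2^*)\subset D(R_1^*)$. The operator of a closed, densely defined sectorial form and its adjoint both have domains dense in the form domain [8, Chapter VI, §2.1]. Since $P$ and $P^*$ are bounded on $H^1(T)^7$, we obtain
$$PV_1^+\subset V_2^+,\qquad P^*V_2^+\subset V_1^+,\qquad a_2(Pu,v)=a_1(u,P^*v)\tag{5}$$
for $u\in V_1^+$ and $v\in V_2^+$. The last identity holds first for $u\in D(R_1)$, and then by density.

Fix $i$. Let $E_n=\frac12(I+M^+_{n,i})$, and let $F_n$ be the coordinate projection onto the tiles of $\Omega_n$ whose side $i$ is free. These are orthogonal projections with $E_nF_n=F_nE_n=F_n$. Choose $w\in C^\infty(\overline T)$ that vanishes on the other two sides but not identically on $\Gamma_i$.

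Apply (5) to $u=wE_1x$ and $v=wE_2y$, with $x,y\in\mathbb C^7$. The two inclusions give
$$PE_1=E_2PE_1=E_2P.$$
In the form identity the $q$-terms cancel by (4), leaving $F_2PE_1=E_2PF_1$. Together these yield
$$F_2P=PF_1,\qquad M^+_{2,i}P=PM^+_{1,i}.$$
Suppose that $p_{kl}\neq0$ and that $l$ is glued to $l'$ along $\Gamma_i$. The first equation shows that $k$ is glued to some $k'$ along $\Gamma_i$, and the second gives $p_{k'l'}=p_{kl}$. This is the conclusion of Lemma 2, so the proof of Theorem 1 gives $P=0$. ∎
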